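\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tabularx}

\newcommand{\F}{\mathcal{F}}
\newcommand{\GF}{\mathbb{F}_2}

\newcommand{\prob}[3]{
\begin{center}\fbox{\parbox{0.9\linewidth}{
#1\\
\begin{tabularx}{\linewidth}{rX}
\textbf{Input:} & #2\\
\textbf{Question:} & #3
\end{tabularx}
}}
\end{center}
}
\begin{document}

\title{A simpler FPT algorithm for Bipartite Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In \textsc{Bipartite Contraction}, one asks whether $k$ edge contractions suffice to make a given graph bipartite. Guillemot and Marx~\cite{GM13} solved the problem in randomized time $2^{O(k^2)}nm$ and in deterministic time $2^{O(k^2)}n^{O(1)}$. We give a short proof of their theorem by a direct reduction to \textsc{Odd Cycle Transversal}. The reduction needs only a spanning tree and linear algebra over $\GF$, and it improves the factor $nm$ to $n+m$. A variant runs in randomized time $2^{O(k\log k)}(n+m)$.
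\end{abstract}

\section{Introduction}\label{sec:introduction}

Many problems in parameterized complexity ask whether $k$ modifications can bring a graph into a prescribed class. One looks for an \emph{FPT algorithm}, that is, one that takes time $f(k)n^{O(1)}$ on a graph with $n$ vertices and $m$ edges. A textbook example is \textsc{Odd Cycle Transversal}, where at most $k$ vertices may be deleted and the result must be bipartite~\cite{RSV04}. When the modification is edge contraction, FPT algorithms are known for several target classes, including paths and trees~\cite{HHLLP14} and planar graphs~\cite{GHP13}.

The \textsc{Bipartite Contraction} problem asks whether a graph $G$ can be made bipartite by at most $k$ edge contractions. Its first FPT algorithm, due to Heggernes et al.~\cite{HHLP13}, is based on irrelevant edges and treewidth. Marx, O'Sullivan and Razgon~\cite{MOR13} derived another from their treewidth reduction theorem. The simplest earlier algorithm that we know of is that of Guillemot and Marx~\cite{GM13}, which takes randomized time $2^{O(k^2)}nm$ or deterministic time $2^{O(k^2)}n^{O(1)}$. They compute an odd cycle transversal and use a compression step to pass to a cut problem with a rank constraint. They then use important separators to confine all minimal solutions to a subgraph of degree $2^{O(k)}$, color that subgraph at random, and solve a weighted separator problem. This note gives a simpler proof of their result, with a better dependence on the size of the graph.

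\begin{theorem}\label{thm:main}
\textsc{Bipartite Contraction} can be solved in time $2^{O(k^2)}(n+m)$ by a randomized algorithm with one-sided error, and in time $2^{O(k^2)}n^{O(1)}$ by a deterministic algorithm.
\end{theorem}

The idea is as follows. We want a 2-coloring whose monochromatic edges form $p$ components spanning at most $k+p$ vertices, for some $p$. The bound on the number of vertices is an instance of \textsc{Odd Cycle Transversal}. To force at least $p$ components, we give the vertices labels from $\{1,\dots,p\}$ and allow an edge to be monochromatic only if its ends have the same label. For each label $i$ we also pick an odd cycle on which only edges of label $i$ are allowed. Every odd cycle has a monochromatic edge, so every label must occur. Random Eulerian subgraphs supply suitable cycles.

Thus we need no compression step, no cut problem and no important separators. The only result used without proof is an algorithm for \textsc{Odd Cycle Transversal}, which is also called as a black box in~\cite{GM13}. We keep from~\cite{GM13} the plan of simplifying the objective by a random restriction of the solution. Random labels and random edge subsets are the usual tools of color-coding~\cite{AYZ95} and random separation~\cite{CCC06}. Sampling Eulerian subgraphs from a spanning tree is the \emph{cycle space sampling} that Pritchard and Thurimella~\cite{PT11} used to detect small cuts.

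Section~\ref{sec:preliminaries} restates the problem in terms of colorings. Section~\ref{sec:constrained} solves a constrained coloring problem, and Section~\ref{sec:reduction} gives the randomized reduction to it. Section~\ref{sec:derandomization} removes the randomness and ends the proof of Theorem~\ref{thm:main}. Section~\ref{sec:faster}, which is not needed for that proof, lowers the exponent of the randomized algorithm to $O(k\log k)$. We close with two questions in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:preliminaries}

The input graph $G=(V,E)$ is simple, and $[p]=\{1,\dots,p\}$. We identify trees and cycles with their edge sets. For $F\subseteq E$, we write $G\setminus F$ and $G/F$ for the results of deleting and contracting $F$, and $V(F)$ for the set of ends of edges of $F$. The \emph{components} of $F$ are those of the graph $(V(F),F)$. The \emph{rank} $r(F)$ is the largest size of a forest contained in $F$. If $F$ has $p$ components, then $r(F)=|V(F)|-p\ge p$.

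A \emph{coloring} is any map $\chi:V\to\{0,1\}$, and $M(\chi)$ is its set of monochromatic edges. The following reformulation is due to Heggernes et al.~\cite{HHLP13}; see also~\cite{MOR13,GM13}.

\begin{lemma}\label{lem:coloring}
$(G,k)$ is a yes-instance of \textsc{Bipartite Contraction} if and only if $r(M(\chi))\le k$ for some coloring $\chi$.
\end{lemma}

\begin{proof}
If $G/F$ is bipartite, pull a proper coloring of $G/F$ back to a coloring $\chi$ of $G$. Each edge of $M(\chi)$ has both ends in one component of $F$, so $r(M(\chi))\le r(F)\le|F|$. Conversely, after the $r(M(\chi))$ edges of a spanning forest of $M(\chi)$ are contracted, $\chi$ becomes a proper coloring. \qed
\end{proof}

We may assume that $k\ge1$ and that $G$ is not bipartite. We may also assume that $G$ is connected: discard the isolated vertices, and repeatedly add an edge between two components. This at most doubles $m$. It preserves the answer, since swapping the colors in one of the two components, if necessary, makes the new edge bichromatic.

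Fix a spanning tree $T$ of $G$, and regard edge sets as vectors over $\GF$. An edge set is \emph{Eulerian} if all its degrees are even, or equivalently, if it is a union of edge-disjoint cycles. For $X\subseteq E\setminus T$, let $C(X)$ be the sum, over $e\in X$, of the unique cycle in $T\cup\{e\}$. The map $X\mapsto C(X)$ is linear. Moreover, $C(X)$ is the only Eulerian set whose part outside $T$ is $X$, because two such sets differ by an Eulerian subset of $T$. We can compute $C(X)$ in linear time by working upwards from the leaves of $T$, taking the edge from a vertex to its parent whenever this is needed to make its degree even.

\section{Solving a constrained coloring problem}\label{sec:constrained}

In the following problem, we count the vertices incident to monochromatic edges instead of measuring the rank.

\prob{\textsc{Constrained Coloring}}{A graph $G=(V,E)$, a set $A\subseteq E$ of \emph{allowed} edges, and an integer $q\ge1$}{Is there a coloring $\chi$ with $M(\chi)\subseteq A$ and $|V(M(\chi))|\le q$?}

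We use the fact that one can decide in deterministic time $2^{O(q)}(n+m)$ whether a graph can be made bipartite by deleting at most $q$ vertices~\cite{IOY14,RS17}. For the bounds of~\cite{GM13}, the classical $2^{O(q)}nm$ algorithm of Reed et al.~\cite{RSV04} is enough.

\begin{lemma}\label{lem:constrained}
\textsc{Constrained Coloring} can be solved in time $2^{O(q)}(n+m)$.
\end{lemma}

\begin{proof}
Build a graph $G^*$ from $G\setminus A$ as follows. For each $v\in V$, attach a path $vv'v''$ with two new vertices, and join $v''$ to all neighbors of $v$ in $G$. In a proper coloring, $v''$ has the color of $v$. Hence, for $S\subseteq V$, a coloring $\chi$ of $V$ extends to a proper coloring of $G^*-\{v'':v\in S\}$ exactly when $M(\chi)\subseteq A$ and $V(M(\chi))\subseteq S$.

So we must decide whether $G^*$ can be made bipartite by deleting at most $q$ vertices of the form $v''$. Replace each vertex not of this form by $q+1$ pairwise nonadjacent twins. Twins do not affect bipartiteness, and one of them survives any $q$ deletions. We obtain an equivalent instance of \textsc{Odd Cycle Transversal} with parameter $q$ and size $O(q^2(n+m))$. \qed
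\end{proof}

\section{Reduction to the constrained problem}\label{sec:reduction}

A \emph{trial} with parameter $p\in[k]$ consists of three steps. All random choices are uniform and independent.
\begin{enumerate}
\item Choose a labeling $\lambda:V\to[p]$ and a set $H\subseteq E\setminus T$.
\item Choose sets $X_1,\dots,X_p\subseteq H$, and let $C_i=C(X_i)$.
\item Let $A$ consist of the edges $uv$ such that $\lambda(u)=\lambda(v)$ and $uv\notin C_j$ for all $j\ne\lambda(u)$. \emph{Accept} if every $C_i$ contains an odd cycle and $(G,A,k+p)$ is a yes-instance of \textsc{Constrained Coloring}.
\end{enumerate}
A solution may have $\Theta(k^2)$ monochromatic edges. The purpose of $H$ is to discard all but $2k$ of them at once, so that we do not pay for avoiding them separately in each $C_i$.

\begin{lemma}\label{lem:reduction}
\begin{enumerate}
\item[(i)] If Step~3 accepts, for any labeling $\lambda$ and any edge sets $C_1,\dots,C_p$, then $(G,k)$ is a yes-instance.
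\item[(ii)] If $(G,k)$ is a yes-instance, then for some $p\in[k]$ a trial accepts with probability $2^{-O(k^2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\chi$ be a solution of $(G,A,k+p)$. As $M(\chi)\subseteq A$, the labeling is constant on each component of $M(\chi)$. Each $C_i$ contains an odd cycle, hence an edge of $M(\chi)$. This edge is allowed, so its ends have label $i$. Thus $M(\chi)$ has at least $p$ components, and $r(M(\chi))\le(k+p)-p=k$. Now apply Lemma~\ref{lem:coloring}.

(ii) Among the colorings $\chi$ with $r(M(\chi))\le k$, take one for which $Z=M(\chi)$ is smallest. Then $G\setminus Z$ is connected, as otherwise swapping the colors in one of its components would replace $Z$ by a proper subset. Let $Z_1,\dots,Z_p$ be the components of $Z$, and pick an edge $z_i$ in each $Z_i$. We have
\[
1\le p\le k,\qquad |V(Z)|\le k+p\le 2k,\qquad |Z|\le 2k^2,\qquad |T\cap Z|\le k,
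\]
where the last bound holds because $T\cap Z$ is a forest. Extend $T\setminus Z$ to a spanning tree $T'$ of $G\setminus Z$, so that $|T'\setminus T|=|T\cap Z|\le k$. Consider the following events:
\begin{enumerate}
\item[(a)] for each $i$, all vertices of $Z_i$ have label $i$;
\item[(b)] an edge of $(Z\cup T')\setminus T$ is in $H$ if and only if it is in $T'\cup\{z_1,\dots,z_p\}$;
\item[(c)] for each $i$, we have $C_i\cap Z=\{z_i\}$.
\end{enumerate}
Events (a) and (c) give $Z\subseteq A$, so that $\chi$ is a solution of $(G,A,k+p)$. By (c), the Eulerian set $C_i$ contains a cycle through $z_i$. This cycle has exactly one monochromatic edge, so it is odd. Hence the trial accepts if all three events occur.

Event (a) prescribes at most $2k$ labels, and (b) prescribes the membership in $H$ of at most $2k^2+k$ edges. Both occur with probability at least $k^{-2k}2^{-2k^2-k}$. Fix such an outcome of Step~1. For $X\subseteq H$ we have $C(X)\subseteq T\cup H$, so by (b) the values of the linear map $X\mapsto C(X)\cap Z$ are subsets of
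\[
Z'=(T\cap Z)\cup\{z_1,\dots,z_p\},\qquad\text{where }|Z'|\le 2k.
\]
One of these values is $\{z_i\}$. Indeed, the cycle $D$ in $T'\cup\{z_i\}$ satisfies $D\cap Z=\{z_i\}$ and $D=C(D\setminus T)$, and $D\setminus T\subseteq H$ by (b). A linear map takes all its values equally often, so $C_i\cap Z=\{z_i\}$ with probability at least $2^{-2k}$. The sets $X_i$ are independent, and therefore (c) has conditional probability at least $2^{-2k^2}$. \qed
\end{proof}

By Lemma~\ref{lem:constrained}, a trial takes time $2^{O(k)}(n+m)$. We run $2^{O(k^2)}$ trials for each $p\in[k]$ and answer ``yes'' if one of them accepts. By Lemma~\ref{lem:reduction}, a no-instance is never accepted, and a yes-instance is accepted with probability at least $1/2$. This proves the randomized part of Theorem~\ref{thm:main}.

\section{Derandomization}\label{sec:derandomization}

Each of Steps~1 and~2 succeeds as soon as its random bits satisfy $O(k^2)$ linear equations. A small set of bit strings therefore suffices. We use the powering construction of Alon et al.~\cite{AGHP92}, and prove the property that we need.

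\begin{lemma}\label{lem:hitting}
Given $N,d\ge1$, one can construct in time $2^{O(d)}N^{O(1)}$ a set $\F\subseteq\GF^N$ that contains a solution of every solvable system of at most $d$ linear equations in $N$ unknowns over $\GF$.
\end{lemma}

\begin{proof}
Let $\ell=d+\lceil\log_2N\rceil$, and construct the field $K$ with $2^\ell$ elements by exhaustive search for an irreducible polynomial. For every $a\in K$ and every $\GF$-linear map $L:K\to\GF$, put $(L(1),L(a),\dots,L(a^{N-1}))$ into $\F$. All this takes time $2^{O(\ell)}$.

Consider a solvable system of at most $d$ equations $\sum_{j=0}^{N-1}c_{ij}x_j=b_i$. After redundant equations are removed, the polynomials $f_i(y)=\sum_jc_{ij}y^j$ are linearly independent over $\GF$. The sums of their nonempty subfamilies are thus nonzero polynomials of degree less than $N$, with fewer than $2^dN\le|K|$ roots in total. Choose $a\in K$ that is not one of these roots. The elements $f_i(a)$ are linearly independent over $\GF$, so some $L$ satisfies $L(f_i(a))=b_i$ for all $i$. The vector defined by $a$ and $L$ solves the system. \qed
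\end{proof}

Take $N=k(n+m)$ and $d=5k^2$. We encode the choices of Step~1 by a string of $N$ bits, with one bit for each edge of $E\setminus T$ and $k$ bits, read modulo $p$, for each label. A second string of $N$ bits lists the characteristic vectors of $X_1,\dots,X_p\subseteq H$. Unused bits are ignored. We run the trial for every $p\in[k]$ and every pair of strings from $\F$, which takes time $2^{O(k^2)}n^{O(1)}$.

By Lemma~\ref{lem:reduction}(i), a no-instance is never accepted. For a yes-instance, consider $p$ and the events from the proof of Lemma~\ref{lem:reduction}(ii). We can ensure (a) and (b) by prescribing at most $2k^2+(2k^2+k)\le d$ bits of the first string, so some member of $\F$ achieves both. With this string fixed, (c) is a system of linear equations in the second string, with one equation for each $i\in[p]$ and each edge of $Z'$. There are at most $2k^2\le d$ equations, and we showed that they have a solution. Hence some member of $\F$ achieves (c), and the corresponding trial accepts. The proof of Theorem~\ref{thm:main} is complete.

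\section{Improving the dependence on $k$}\label{sec:faster}

Step~3 is sound for arbitrary sets $C_i$, so we are free to sample them more efficiently. We do this by turning a minimal cut into a minimum cut, which is the idea of the flow-augmentation of Kim et al.~\cite{KKPW24}. We then guess which flow path serves which label, as Kratsch et al.~\cite{KLMPW20} do for multi-budgeted cuts. The case of flow-augmentation that we need has a direct proof using flows modulo $8k+1$.

\begin{theorem}\label{thm:faster}
\textsc{Bipartite Contraction} can be solved in time $2^{O(k\log k)}(n+m)$ by a randomized algorithm with one-sided error.
\end{theorem}

\begin{proof}
In Step~1, put each edge of $E\setminus T$ into $H$ with probability $1/(2k)$. Replace Step~2 by the following procedure. Let $\tilde G$ be the graph on $V\times\{0,1\}$ in which each edge $uv\in T\cup H$ has two \emph{lifts}, $(u,0)(v,1)$ and $(u,1)(v,0)$. Fix $w\in V$, and let $s=(w,0)$, $t=(w,1)$ and $Q=8k+1$. With respect to an arbitrary orientation of $\tilde G$, a \emph{modular flow} is a map $f:E(\tilde G)\to\mathbb{Z}_Q$ satisfying flow conservation outside $\{s,t\}$. These maps form a group. Choose $f$ uniformly from it: identify $s$ with $t$, assign random values outside a spanning forest, and complete the assignment from the leaves upwards.

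In the undirected graph $\tilde G$, give capacity $1$ to the edges with $f(e)=\pm1$ and infinite capacity to the others. Reject unless the maximum $(s,t)$-flow value lies in $[4k]$. Otherwise, decompose an integral maximum flow into paths, discarding cycles. This takes time $O(k(n+m))$ by the Ford--Fulkerson algorithm. For each $i\in[p]$, choose one of the paths at random and let $C_i$ be the edge set of its projection to $G$. The projection is a closed walk of odd length, so $C_i$ contains an odd cycle. Step~3 is unchanged, and Lemma~\ref{lem:reduction}(i) still applies.

For a yes-instance, we keep the notation from the proof of Lemma~\ref{lem:reduction}(ii) and assume by symmetry that $\chi(w)=0$. It suffices to show that (a), (b) and (c) all hold with probability $2^{-O(k\log k)}$. Since (b) requires at most $2k$ edges to be in $H$, the first two hold with probability at least $k^{-2k}(2k)^{-2k}(1-\frac1{2k})^{2k^2}=2^{-O(k\log k)}$. Suppose that they do. The set $S=\{(v,\chi(v)):v\in V\}$ contains $s$ but not $t$. The set $Y$ of edges leaving $S$ consists of the lifts of the edges of $Z'$, so $h=|Y|\le4k$. Both $S$ and its complement are spanned by copies of $T'$. Hence each edge of $Y$ lies on an $(s,t)$-path that uses no other edge of $Y$. The sum of these paths is a modular flow that sends one unit out of $S$ along every edge of $Y$. Restriction to $Y$ is a group homomorphism, so $f$ does the same with probability at least $Q^{-4k}$.

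In that event, the net flow of $f$ across every $(s,t)$-cut is $h$ modulo $Q$. Across a cut of capacity less than $h$, it would be a sum of fewer than $h$ terms $\pm1$, which is impossible because $2h<Q$. Thus $Y$ is a minimum cut, and the decomposition has $h$ paths. Each of them uses exactly one edge of $Y$, and each edge of $Y$ is used. With probability at least $(4k)^{-k}$, the $i$th chosen path uses a lift of $z_i$ for every $i$, which gives (c). \qed
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have reduced \textsc{Bipartite Contraction} to \textsc{Odd Cycle Transversal} with parameter at most $2k$, using one odd cycle to certify each component of the solution. Guillemot and Marx~\cite{GM13} asked whether time $2^{O(k)}n^{O(1)}$ is achievable. Theorem~\ref{thm:faster} narrows the gap, but closing it would need a new idea, since guessing the labels can already cost $2^{\Omega(k\log k)}$. One may also ask whether the deterministic algorithm can be made linear in $n+m$ without worsening its dependence on $k$.

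\end{document}
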